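# Maximum likelihood estimation for Wishart processes with an arbitrary drift matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Kebaier and Rey found limit laws for the maximum likelihood estimator (MLE) of the drift matrix $b$ of a Wishart process when $b+b^\top<0$ and, in the symmetric model, when $b$ is a nonnegative multiple of the identity. We prove that the MLE is strongly consistent for every $b$. It is asymptotically normal after studentization whenever $b$ has no eigenvalue on the imaginary axis. In the symmetric model we find the exact rate of each entry and the limit law for every $b$, which solves a problem they left open. We also find the limit law of the MLE of the degree $\alpha$ for every $b$.

## 1. Introduction

### 1.1 The model

Let $B$ be a $d\times d$ Brownian matrix. We observe on $[0,T]$ the Wishart process [5]
$$dX_t=(\alpha I+bX_t+X_tb^\top)dt+dM_t,\qquad M=U+U^\top,\quad dU_t=dB_t\sqrt{X_t},\quad X_0=x\ge0 .$$
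A general invertible volatility matrix reduces to this case by a linear change of variables [1]. We call $b$ the drift. Write $u\cdot v=\operatorname{Tr}(u^\top v)$, $|u|^2=u\cdot u$ and $R_T=\int_0^TX_tdt$. The noncentral Wishart law $\mathcal W(q,\omega)$ has Laplace transform $v\mapsto\det(I+2qv)^{-\alpha/2}e^{-\operatorname{Tr}(v(I+2qv)^{-1}\omega)}$.

Put $V_u(X)=uX+Xu^\top$. For $X>0$, let $S_u(X)$ be the symmetric solution of $SX+XS=V_u(X)$, and let $f_u(X)=|S_u(X)\sqrt X|$. For $\alpha>d-1$, the log-likelihood ratio of $b+u$ against $b$ is ([1, §1])
$$\ell_T(u)=\Delta_T(u)-\tfrac12\mathcal I_T(u),\qquad \Delta_T(u)=\int_0^TS_u(X_t)\cdot dU_t,\quad \mathcal I_T(u)=\int_0^Tf_u(X_t)^2dt. \tag{1}$$
This follows from Girsanov's theorem, the bound $|S_u|\le2|u|$ and uniqueness in law. It holds equally for bounded time-dependent drifts.

We identify matrices with vectors of $\mathbb R^{d^2}$, and linear or quadratic forms with vectors or matrices. The unrestricted MLE and the likelihood ratio statistic are
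$$\hat b_T=b+\mathcal I_T^{-1}\Delta_T,\qquad \Lambda_T=2\max\ell_T=\mathcal I_T(\hat b_T-b).$$
For symmetric $u$ we have $\ell_T(u)=u\cdot U_T-\frac12\operatorname{Tr}(uR_Tu)$, also when $\alpha=d-1$. If $b$ is known to be symmetric, the MLE $\tilde b_T$ solves $\tilde b_TR_T+R_T\tilde b_T=X_T-x-\alpha TI$.

### 1.2 Previous results

The case $d=1$ is due to Overbeck [12] and to Ben Alaya and Kebaier [3]. For $d\ge2$, the best results I know are those of Alfonsi, Kebaier and Rey [1]. They give limit laws for:

- $\hat b_T$, alone or jointly with the MLE of $\alpha$, when $b+b^\top<0$;
- $\tilde b_T$, when $b<0$ or $b=\lambda I$ with $\lambda\ge0$;
- the joint MLE of $(b,\alpha)$ in the symmetric model, when $b<0$ or $b=0$.

They state that they could treat neither a general symmetric $b$ nor $\hat b_T$ in any nonergodic case. Their simulations suggest that an off-diagonal entry of $\tilde b_T$ converges at the faster of the two diagonal rates.

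The usual consistency criterion $\log\lambda_{\max}(\mathcal I_T)=o(\lambda_{\min}(\mathcal I_T))$ of Lai and Wei [9] fails here. At $b=\lambda I$, with $\lambda>0$ and $d\ge 2$, both sides have order $T$. For vector autoregressions with such repeated explosive roots, least squares is in fact inconsistent [11, 13].

### 1.3 New results

**Theorem 1 (every drift).** Let $\alpha>d-1$ and let $b$ be any real $d\times d$ matrix. There is $c>0$ such that, almost surely, $\lambda_{\min}(\mathcal I_T)\ge cT$ for large $T$, and
$$\Lambda_T=O(\log T),\qquad |\hat b_T-b|=O\big(\sqrt{\log T/T}\big).$$
If $b$ is symmetric, $\tilde b_T$ satisfies the same bound.

Call $b$ *hyperbolic* if it has no eigenvalue on the imaginary axis. Mixed signs, complex or repeated eigenvalues and Jordan blocks are allowed.

**Theorem 2 (hyperbolic drift).** Let $\alpha>d-1$, let $b$ be hyperbolic, and let $\mathcal I_T=L_TL_T^\top$ be the Cholesky factorization. Then
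$$L_T^\top(\hat b_T-b)\Rightarrow N(0,\mathrm{Id}_{d^2}).$$
In particular $\Lambda_T\Rightarrow\chi^2_{d^2}$ and $\hat b_T-b=O_P(T^{-1/2})$.

If $b$ is symmetric, an orthogonal change of basis gives $b=\operatorname{diag}(b_1,\dots,b_d)=b_+\oplus0\oplus b_-$, with $b_+>0>b_-$. We label the three blocks $+,0,-$; any of them may be empty. Set $r_i=e^{b_iT}$, $T$ or $\sqrt T$ according as $b_i>0$, $b_i=0$ or $b_i<0$. Take the following independent objects, with the same $\alpha$:

- $Z\sim\mathcal W((2b_+)^{-1},x_+)$, where $x_+$ is the $++$ block of $x$;
- a Wishart process $X^0$ of size $\dim\ker b$, with drift $0$, started at $0$;
- a $d\times d$ matrix $G$ of independent standard normals.

Define
$$\Gamma=\int_0^\infty e^{-sb_+}Ze^{-sb_+}ds\ \oplus\ \int_0^1X_s^0ds\ \oplus\ \big(-\tfrac\alpha2b_-^{-1}\big).$$
Let $\Xi$ be $G\Gamma^{1/2}$ with its $00$ block replaced by $\frac12(X_1^0-\alpha I)$. For symmetric $v$, put $\underline v_{ij}=v_{ij}1_{\{b_j\ge b_i\}}$.

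**Theorem 3 (every symmetric drift).** Let $\alpha\ge d-1$, $\alpha>0$, and let $b$ be as above. Exclude only the case where $\alpha=d-1$ and $b=\lambda I$ with $\lambda>0$. Then $\Gamma>0$ almost surely, and
$$\Big(\max(r_i,r_j)\,(\tilde b_T-b)_{ij}\Big)_{i,j}\Rightarrow\operatorname*{argmax}_{v=v^\top}\Big\{\underline v\cdot\Xi-\tfrac12\operatorname{Tr}(\underline v\,\Gamma\,\underline v^\top)\Big\}.$$

The $00$ block of this limit is the limit found in [1] for $b=0$. Given $(Z,X^0)$, the other entries are nondegenerate centered Gaussians. So the rates are exact, and the numerical observation of [1] is correct. In the excluded case $\tilde b_T$ can be inconsistent (end of Section 5).

For the last theorem, set
$$\delta=\alpha-d-1,\qquad \kappa=\sum_{\lambda\in\operatorname{spec}b}(\operatorname{Re}\lambda)^-,\qquad s_T=\log\det\int_0^Te^{-tb}e^{-tb^\top}dt,$$
counting eigenvalues with multiplicity. Let $\xi$ be a standard normal variable.

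**Theorem 4 (unknown degree).** Let $x>0$, $\delta\ge0$, and let $b$ be arbitrary. The joint MLE $(b_T^*,\hat\alpha_T)$ satisfies $b_T^*=\hat b_T-\frac12(\hat\alpha_T-\alpha)TR_T^{-1}$. In the symmetric model, $\hat\alpha_T$ is the same and $\tilde b_T$ replaces $\hat b_T$.

(a) If all eigenvalues of $b$ have positive real part, then $\hat\alpha_T=O_P(1)$, and no estimator of $\alpha$ is consistent.

In all other cases $s_T\to\infty$, and:

(b) If $\delta=0$, then $s_T(\hat\alpha_T-\alpha)\Rightarrow4\xi^2$.

(c) If $\delta>0$ and $\kappa=0$, then $\sqrt{s_T}(\hat\alpha_T-\alpha)\Rightarrow2\sqrt\delta\,\xi$.

(d) If $\delta>0$ and $\kappa>0$, then $\sqrt T(\hat\alpha_T-\alpha)\Rightarrow\sqrt{2\alpha\delta/((d+1)\kappa)}\,\xi$.

In cases (a)–(c), Theorems 2 and 3 hold unchanged for the corresponding $b_T^*$. In case (d), the convergence is joint with that of Theorem 2 or 3, whenever these apply, and $\xi$ is independent of their limits.

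For nonhyperbolic $b$, I obtain the bound of Theorem 1 but no limit law for the unrestricted $\hat b_T$.

## 2. Preliminaries

In Sections 2–4, $\alpha>d-1$. Positive constants $c,C$ may change from line to line. Let $E_+,E_0,E_-$ be the spectral subspaces of $b$ for positive, zero and negative real parts. Let $\Pi$ be the projection on $E_+$ along $E_0\oplus E_-$. A matrix is *stable* if all its eigenvalues have negative real part. Put
$$q_t=\int_0^te^{sb}e^{sb^\top}ds,\qquad m_t=\mathbb EX_t=e^{tb}xe^{tb^\top}+\alpha q_t.$$

**Transition laws** ([6], [8, Appendix A], [10, Chapters 7 and 10]). Let $b_t$ be a piecewise continuous drift with propagator $\Psi_{t,s}$. The transition law from $z$ over $[s,t]$ is $\mathcal W(q,\omega)$, where $q=\int_s^t\Psi_{t,r}\Psi_{t,r}^\top dr$ and $\omega=\Psi_{t,s}z\Psi_{t,s}^\top$. With respect to $\mathfrak m(dy)=(\det y)^{(\alpha-d-1)/2}dy$ on $\{y>0\}$, it has density
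$$c_{\alpha,d}(\det q)^{-\alpha/2}e^{-\frac12\operatorname{Tr}(q^{-1}(y+\omega))}F(\tfrac14q^{-1}\omega q^{-1}y),\qquad F={}_0F_1(\alpha/2;\cdot). \tag{2}$$
Here $F(z)=\sum_\tau C_\tau(z)/((\alpha/2)_\tau|\tau|!)$, summed over partitions with at most $d$ parts. The zonal polynomials $C_\tau$ are symmetric polynomials in the eigenvalues, with nonnegative coefficients, and $\sum_{|\tau|=k}C_\tau(z)=(\operatorname{Tr}z)^k$. The numbers $(\alpha/2)_\tau$ are positive and grow superexponentially in $|\tau|$. So, for nonnegative eigenvalues, $F$ is increasing and $1\le F(z)\le C_\epsilon e^{\epsilon\operatorname{Tr}z}$ for every $\epsilon>0$.

For $t\ge1$ we have $q_t\ge c\,e^{tb}e^{tb^\top}$. Thus $\hat X_t=q_t^{-1/2}X_tq_t^{-1/2}$ has law $\mathcal W(I,\omega)$ with $|\omega|\le C$, and
$$P(\hat X_t\in dy)\le C(\det y)^{\alpha/2}e^{-\operatorname{Tr}y/4}\,\nu(dy),\qquad \nu(dy)=(\det y)^{-(d+1)/2}dy. \tag{3}$$
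This is uniform in $t\ge1$ and in $b$ in bounded sets. In particular, with $\lambda_t=\lambda_{\min}(\hat X_t)$, the families $1/\lambda_t$ and $\log\det\hat X_t$ are tight.

**The Bures–Wasserstein distance** [4]. Let $\rho(X,X')=\min|Y-Y'|$, over square matrices with $YY^\top=X$ and $Y'Y'^\top=X'$. This is the 2-Wasserstein distance between $N(0,X)$ and $N(0,X')$. Hence it does not increase when $\epsilon I$ is added to both arguments. Clearly $\rho(gXg^\top,gX'g^\top)\le|g|\rho(X,X')$. If $X>0$, there is a symmetric $v\ge-I$ with
$$X'=(I+v)X(I+v),\qquad \rho(X,X')^2=\operatorname{Tr}(v^2X). \tag{4}$$

**Lemma 1.**

(a) $|f_u(X)-f_u(X')|\le2|u|\rho(X,X')$. So $f_u$ extends to $X\ge0$. In an eigenbasis of $X$, with eigenvalues $x_i$ and $0/0=0$,
$$f_u(X)^2=\frac12\sum_{i,j}\frac{(u_{ij}x_j+u_{ji}x_i)^2}{x_i+x_j}\ge\frac{|V_u(X)|^2}{4\operatorname{Tr}X}. \tag{5}$$

(b) If $X\sim\mathcal W(q,\omega)$ with $q>0$, then $\|\rho(gXg^\top,g\omega g^\top)\|_{L^k}\le C_k|g\sqrt q|$ for all $g$, $\omega$ and $k<\infty$.

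*Proof.* (a) In the eigenbasis, $(S_u)_{ij}=(u_{ij}x_j+u_{ji}x_i)/(x_i+x_j)$, which gives (5). Take $Y=\sqrt X$ and $A_{ij}=\sqrt{x_ix_j}(u_{ij}-u_{ji})/(x_i+x_j)$. Then $A$ is antisymmetric, $|A|\le|u|$, and $uY-YA=S_uY$. This matrix is orthogonal to $YA'$ for every antisymmetric $A'$. By orthogonal invariance, for every invertible $Y$,
$$f_u(YY^\top)=\min_{A^\top=-A}|uY-YA|, \tag{6}$$
and the minimizer has $|A|\le|u|$. Using the minimizer for $Y$ as a competitor for $Y'$ proves the Lipschitz bound.

(b) It suffices to treat $q=g=I$ and $\omega$ diagonal. Realize $X$ as $X_1=z+M_1$, where the drift is $0$, $X_0=\omega$ and $z=\omega+\alpha I$. Apply (4) from $z$ to $X$. Since $v\ge-I$,
$$\rho(z,X)^2=\operatorname{Tr}(v^2z)\le\operatorname{Tr}((2v^2+v^3)z)=v\cdot M_1.$$
Cauchy–Schwarz gives $\rho(z,X)^2\le2\sum_{i,j}(M_1)_{ij}^2/(z_{ii}+z_{jj})$. We have $\langle M_{ij}\rangle_1\le2\int_0^1(X_{ii}+X_{jj})dt$, and the diagonal entries are squared Bessel processes. The Burkholder–Davis–Gundy inequality therefore bounds all moments uniformly in $\omega$. Finally, $\rho(z,\omega)^2\le\alpha d$. ∎

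**Lemma 2.** $\|\mathcal W(I,\omega)-\mathcal W(I,\omega')\|_{TV}\le C\rho(\omega,\omega')^{1/2}$.

*Proof.* We may assume that $\epsilon=\rho(\omega,\omega')$ is small. By (2) and the monotonicity of $F$, we have $\mathcal W(I,\omega+\epsilon I)\ge e^{-d\epsilon/2}\mathcal W(I,\omega)$. So, at a cost $O(\epsilon)$, we may assume $\omega\ge\epsilon I$ and $\rho(\omega,\omega')\le\epsilon$. The matrix $v$ of (4) then has $\operatorname{Tr}(v^2\omega)\le\epsilon^2$ and $|v|^2\le\epsilon$.

For $t\in[0,1]$, put
$$h_t=\big(I+(1-t)(1-3t)(2v+v^2)\big)^{1/2},\qquad u_t=-h_t^{-1}\dot h_t .$$
The drift $u_t$ is symmetric and $u_t^2\le Cv^2$. Its propagator is $\Psi_{1,t}=h_t$, with $h_0=I+v$ and $\int_0^1h_t^2dt=I$. Starting from $\omega$, the law at time 1 is thus $\mathcal W(I,\omega')$ with this drift, and $\mathcal W(I,\omega)$ with drift $0$. By (1), the relative entropy of the second path law with respect to the first is $\frac12\int_0^1\operatorname{Tr}(u_t^2(\omega+\alpha tI))dt\le C\epsilon$. Pinsker's inequality concludes. ∎

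**Lemma 3.** Let $X$ have a fixed stable drift $a$. The following bounds are uniform in the starting point $y$.

(a) The strong mixing coefficient between $\sigma(X_r:r\le s)$ and $\sigma(X_r:r\ge s+t)$ is at most $Ce^{-ct}$, for all $s$.

(b) If $u_t$ is deterministic, bounded and compactly supported, then $A=\int f_{u_t}(X_t)^2dt$ satisfies
$$\operatorname{Var}A\le C\sup_t|u_t|^2\Big(\mathbb EA+\int|u_t|^2dt\Big).$$

*Proof.* Put $y_t=e^{ta}ye^{ta^\top}$. By Lemma 1(b), $\rho(X_t,y_t)$ has uniformly bounded moments. For $t\ge1$, Lemma 2 shows that the time-$t$ transition laws from $z$ and $z'$ differ by at most $Ce^{-ct}\rho(z,z')^{1/2}$. Averaging over two independent copies of $X_s$ and using the Markov property gives (a).

Let $\phi_t=f_{u_t}(y_t)$. Lemma 1(a) gives
$$\|f_{u_t}(X_t)^2-\phi_t^2\|_{L^4}\le C|u_t|(\phi_t+|u_t|),\qquad \phi_t^2\le2\mathbb Ef_{u_t}(X_t)^2+C|u_t|^2.$$
Davydov's inequality bounds a covariance by a constant times the square root of the mixing coefficient times the two $L^4$ norms. Hence $\operatorname{Var}A\le C\int|u_t|^2(\phi_t^2+|u_t|^2)dt$, which proves (b). ∎

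Put $\chi(b)=\sum_{\lambda\in\operatorname{spec}b}(\operatorname{Re}\lambda)^+$. The next lemma collects standard facts on Riccati equations.

**Lemma 4.** The matrices $q_t^{-1}$ decrease to a limit $Q=Q(b)$, and
$$Qb+b^\top Q+Q^2=0,\qquad\ker Q=E_+\oplus E_0,\qquad\operatorname{Tr}Q=2\kappa,\qquad|Qe^{tb}|\le Ce^{-ct}.$$
If $\kappa=0$, then $q_t\ge ctI$. If $b$ is hyperbolic and $\beta=b+Q$, then $-\beta$ is stable and $q_t^{-1}\to Q$ exponentially fast. In that case $Q$ and $\chi=\operatorname{Tr}(b+Q/2)$ are smooth near $b$.

*Proof.* The decreasing function $q_t^{-1}$ solves
$$\dot Q_t=-Q_tb-b^\top Q_t-Q_t^2, \tag{7}$$
so its limit is an equilibrium. If $\kappa=0$, then $|e^{sb^\top}w|\ge c|e^{sn}w|$, where $n$ is the nilpotent part of $b^\top$. By scaling, a polynomial $p$ of degree less than $d$ has $\int_0^t|p|^2\ge ct|p(0)|^2$. Hence $q_t\ge ctI$.

In general, apply this to $b$ restricted to $E'=E_+\oplus E_0$. It shows that $q_t$ dominates $ct$ times the orthogonal projector on $E'$. On the other hand, $w^\top q_tw$ is bounded for $w\perp E'$. The formula $v^\top q_t^{-1}v=\sup_w(2v^\top w-w^\top q_tw)$ now gives $\ker Q=E'$, and so $Qe^{tb}$ decays exponentially.

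We have $b+Q=b$ on $E'$, and $Q(b+Q)=-b^\top Q$. So the spectrum of $b+Q$ is that of $b$ with the stable eigenvalues negated. This gives $\operatorname{Tr}Q=2\kappa$, and the stability of $-\beta$ in the hyperbolic case.

In that case the linearization $w\mapsto-w\beta-\beta^\top w$ of (7) is stable, which gives exponential convergence. The implicit function theorem gives a smooth branch of equilibria near $b$. It coincides with $Q(\cdot)$. Indeed, the difference $w$ of two equilibria satisfies $w\beta_1+\beta_2^\top w=0$, so $w=0$ if $-\beta_1$ and $-\beta_2$ are stable. ∎

**Lemma 5 (time reversal).** Let $b_t$ be piecewise continuous on $[t_0,t_1]$. Let $Q_t$ be a continuous symmetric solution of (7) with $b_t$ in place of $b$. Put
$$\mu_t(y)=\exp\Big(-\tfrac12Q_t\cdot y-\alpha\int_{t_0}^t\operatorname{Tr}(b_r+Q_r/2)dr\Big).$$
Let $P_z$ be the path law with drift $b_t$ and $X_{t_0}=z$. Let $\check P_y$ be the law of a path with $X_{t_1}=y$ which, read backwards, is a Wishart process with drift $-(b_t+Q_t)$. Then, as $\sigma$-finite measures,
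$$\int\mu_{t_0}(z)P_z\,\mathfrak m(dz)=\int\mu_{t_1}(y)\check P_y\,\mathfrak m(dy).$$

*Proof.* First let $Q_t=0$. Over any subinterval, the backward process has propagator $\Psi^{-1}$ and scale $\Psi^{-1}q\Psi^{-\top}$. By (2), its transition density from $y$ to $z$ is $(\det\Psi)^\alpha$ times the forward density from $z$ to $y$. Since $\det\Psi=\exp\int\operatorname{Tr}b_r\,dr$, the finite-dimensional distributions agree.

For general $Q_t$, apply Itô's formula to $Q_t\cdot X_t$ in reversed time, and use (7) and (1). The log-density of the backward law with drift $-(b_t+Q_t)$ against that with drift $-b_t$ equals
$$\tfrac12Q_{t_1}\cdot X_{t_1}-\tfrac12Q_{t_0}\cdot X_{t_0}+\tfrac\alpha2\int_{t_0}^{t_1}\operatorname{Tr}Q_r\,dr .$$
Substituting this reduces the claim to the first case. ∎

**Lemma 6 (conditional martingale CLT).** For each $T$, let $\zeta$ be the terminal value of a continuous local martingale started at $0$, with terminal bracket $\langle\zeta\rangle$. Let $\mathcal H$ be a $\sigma$-field such that every bounded $\mathcal H$-measurable variable is the terminal value of a martingale orthogonal to it. This holds if $\mathcal H$ is contained in the initial $\sigma$-field. Suppose that $\langle\zeta\rangle-\sigma^2\to0$ in probability, with $\sigma$ tight and $\mathcal H$-measurable. Then $\mathbb E[e^{i\zeta}|\mathcal H]-e^{-\sigma^2/2}\to0$ in probability.

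*Proof.* Stop the martingale when its bracket reaches $A$. For the stopped martingale, orthogonality gives $\mathbb E[e^{i\zeta+\langle\zeta\rangle/2}|\mathcal H]=1$. Replace the stopped bracket by $\sigma^2\wedge A$, using bounded convergence, and then let $A\to\infty$. ∎

## 3. Proof of Theorem 1

The idea is to condition on the endpoint. The endpoint determines $\mathcal I_T$ up to polynomial factors, and by (3) the conditioning hardly increases the mean of a likelihood ratio.

**Step 1: $\lambda_{\min}(\mathcal I_T)\ge cT$.** In this step, constants do not depend on $x$. Put $n_x=1+\operatorname{Tr}x$. The entries of $t\mapsto m_t$ lie in a finite-dimensional space of continuous functions that does not depend on $x$. Choose $\varphi\in C[0,1]$ orthogonal to this space with $\varphi(1)=1$. This is possible because evaluation at 1 is not continuous in $L^2$. Variation of constants and Fubini's theorem give
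$$\eta:=\int_0^1\varphi(t)X_tdt=\int_0^1\Phi_s(dM_s),\qquad\Phi_s=\int_s^1\varphi(t)e^{(t-s)V_b}dt=(1-s)(\mathrm{id}+O(1-s)).$$

Let $X\ge0$ be nonzero. Suppose $V_u$ vanishes on all matrices $g\sqrt X+\sqrt Xg^\top$. Then it vanishes on $zw^\top+wz^\top$ for some $z\ne0$ and all $w$. Taking $w=z$ gives $uz=0$, and then $uw=0$ for all $w$. So $u=0$. By compactness and homogeneity, for all operators $\Phi$ close to the identity,
$$\sum_{i,j}\big|V_u\Phi(e_{ij}\sqrt X+\sqrt Xe_{ji})\big|^2\ge c|u|^2\operatorname{Tr}X ,$$
where $e_{ij}$ are the matrix units. Since $\operatorname{Tr}m_s\ge cn_x$ on $[\frac12,1]$, Itô's isometry yields $\mathbb E|V_u(\eta)|^2\ge cn_x|u|^2$.

We also have $\mathbb E|\eta|^4\le Cn_x^2$ and $\mathbb E\sup_{t\le1}\operatorname{Tr}X_t\le Cn_x$. For a large constant $A$, put $\eta_0=n_x^{-1/2}\eta\,1\{\sup_{t\le1}\operatorname{Tr}X_t\le An_x\}$. Then
$$\mathbb E|V_u(\eta_0)|^2\ge c|u|^2,\qquad\mathbb E|\eta_0|^4\le C,\qquad\mathcal I_1(u)\ge c|V_u(\eta_0)|^2 .$$
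The last bound holds pathwise for all $u$, by (5) and Cauchy–Schwarz.

Define $\eta_k$ in the same way on $[k,k+1]$. By the Markov property, the two moment bounds hold conditionally on the past. Apply the martingale strong law to the finitely many coefficients of the quadratic forms $u\mapsto|V_u(\eta_k)|^2$. This proves the claim.

**Step 2: the endpoint approximates the information.** For an integer $n$ and $t\le n$, put
$$\bar X_t=e^{(t-n)b}\Pi X_n\Pi^\top e^{(t-n)b^\top},\qquad J_n(u)=|u|^2+\int_0^nf_u(\bar X_t)^2dt .$$
Apply Lemma 1(b) conditionally on $X_t$, with $g=e^{(t-n)b}\Pi$. Since $|g\sqrt{q_{n-t}}|^2\le\int_0^\infty|e^{-sb}\Pi|^2ds$, we get $\mathbb E\rho(\bar X_t,\Pi X_t\Pi^\top)^2\le C$. Also,
$$\mathbb E\rho(X_t,\Pi X_t\Pi^\top)^2\le\mathbb E|(I-\Pi)\sqrt{X_t}|^2\le Cn^{2d}.$$
By Borel–Cantelli, $\int_0^n\rho(X_t,\bar X_t)^2dt\le n^{2d+3}$ for large $n$, almost surely. With $a=2d+4$, Lemma 1(a) and Step 1 then give, for large $n$,
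$$n^{-a}J_n\le\mathcal I_n\le n^aJ_n. \tag{8}$$

**Step 3: $\Lambda_n=O(\log n)$.** Let $\pi_n^b$ be the density of $X_n$ with respect to $\nu$. The measure $\nu$ is invariant under $y\mapsto gyg^\top$ for invertible $g$. So (3) gives $\pi_n^{b+u}\le C$ for $|u|\le1$. If $\gamma>0$ and $(1-\gamma)\alpha>d-1$, it also gives
$$\mathbb E\,\pi_n^b(X_n)^{-\gamma}=\int(\pi_n^b)^{1-\gamma}d\nu\le C.$$
For each $u$ with $|u|\le1$,
$$\mathbb E[e^{\ell_n(u)}\mid X_n]=\frac{\pi_n^{b+u}(X_n)}{\pi_n^b(X_n)}\le\frac C{\pi_n^b(X_n)}.$$

Choose an $X_n$-measurable net $\mathcal N_n$ for the set $\{u:|u|\le\frac12,\ J_n(u)\le n^{a+1}\}$, with mesh $n^{-a}$ in the norm $J_n^{1/2}$. By volume comparison, it can consist of at most $n^C$ rational matrices of norm at most 1. Use the last two displays, a conditional union bound and Borel–Cantelli. For some constant $C_1$, almost surely,
$$\max_{u\in\mathcal N_n}\ell_n(u)\le C_1\log n\quad\text{for large }n. \tag{9}$$

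Suppose that $\Lambda_n>h:=(2C_1+1)\log n$ for a large $n$. Put $u^*=(\hat b_n-b)\sqrt{h/\Lambda_n}$, so that $\mathcal I_n(u^*)=h$. By Step 1 and (8), some $u\in\mathcal N_n$ has $\mathcal I_n(u-u^*)\le1$. Then the bilinear form satisfies $\mathcal I_n(u^*,u)\ge0$, and
$$\ell_n(u)=\sqrt{\Lambda_n/h}\;\mathcal I_n(u^*,u)-\tfrac12\mathcal I_n(u)\ge\tfrac12\mathcal I_n(u^*)-\tfrac12\mathcal I_n(u-u^*)\ge\tfrac12(h-1).$$
This contradicts (9).

**Step 4: noninteger times.** For $0\le t\le2$, (6) shows that $f_u(e^{tb}ye^{tb^\top})$ is comparable to $f_{u(t)}(y)$, where $u(t)=e^{-tb}ue^{tb}$. Write $u(t)=\sum_j\varphi_j(t)u_j$, where the $\varphi_j$ are finitely many fixed analytic functions, orthonormal on $[0,1]$. Since $f_u^2$ is a quadratic form in $u$, we get, uniformly in $u$ and $y$,
$$\int_1^2f_u(e^{tb}ye^{tb^\top})^2dt\le C\sum_jf_{u_j}(y)^2\le C\int_0^1f_u(e^{tb}ye^{tb^\top})^2dt .$$

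Take $y=X_{n-1}$. By Lemma 1(b) and Borel–Cantelli, $\int_0^2\rho(X_{n-1+t},e^{tb}ye^{tb^\top})^2dt=o(n)$ almost surely. Lemma 1(a) and Step 1 give $\mathcal I_{n+1}\le C\mathcal I_n$ for large $n$, with $C$ deterministic.

So the coordinates of the martingale $\mathcal I_n^{-1/2}(\Delta_t-\Delta_n)$, $n\le t\le n+1$, eventually have brackets at most $C$. By the exponential martingale inequality and Borel–Cantelli, its supremum is $O(\sqrt{\log n})$. Hence $\Lambda_t\le|\mathcal I_n^{-1/2}\Delta_t|^2=O(\log n)$ on $[n,n+1]$.

Step 1 now bounds $|\hat b_T-b|$. For symmetric $b$, $\mathcal I_T(\tilde b_T-b)$ is twice the maximum of $\ell_T$ over a subspace, so it is at most $\Lambda_T$. ∎

## 4. Proof of Theorem 2

We read the process backwards from a distant future time. It then becomes a stable Wishart process, to which Lemma 3 applies. Reverse martingales were used for explosive autoregressions by Phillips and Magdalinos [13].

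Put $T'=T^2$, $\mathcal G=\sigma(X_{T'})$, $\Delta=\Delta_T-\Delta_1$ and $\mathcal I=\mathcal I_T-\mathcal I_1$. The formula for $m_t$ and hyperbolicity give
$$\mathbb E|e^{-tb}\Pi\sqrt{X_t}|^2+\mathbb E|(I-\Pi)\sqrt{X_t}|^2\le C. \tag{10}$$

**Step 1: a backward measure.** Define a law $\tilde P$ on paths over $[1,T']$ as follows. The endpoint $X_{T'}$ has its true law. Given $X_{T'}$, the reversed path is a Wishart process with the stable drift $-\beta$.

Let $g(y)$ be $e^{Q\cdot y/2}$ times the $\mathfrak m$-density of $X_1$ under the true law $P$. Since $q_1^{-1}>Q$, (2) shows that $g$ is bounded, continuous and positive on $\{y\ge0\}$. Lemma 5 with $Q_t=Q$ gives
$$\frac{dP}{d\tilde P}=\frac{g(X_1)}{\tilde{\mathbb E}[g(X_1)|\mathcal G]}. \tag{11}$$
Since $\beta=b$ on $E_+$, (10) gives $\tilde{\mathbb E}\operatorname{Tr}X_1\le C$. So $1/g(X_1)$ and $1/\tilde{\mathbb E}[g(X_1)|\mathcal G]$ are tight under $\tilde P$. The latter has the same law under $P$. Hence $P$ and $\tilde P$ are mutually contiguous, and $o_P$, $O_P$ mean the same under both.

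**Step 2: the information concentrates.** Let $J=\tilde{\mathbb E}[\mathcal I|\mathcal G]$. In a least eigendirection $u$ of $J$, we have $\mathcal I(u)\le2J(u)$ with conditional probability at least $\frac12$. By Theorem 1, it follows that $\lambda_{\min}(J)\ge cT$ with probability tending to 1. We work on this $\mathcal G$-measurable event.

Choose a $\mathcal G$-measurable lower triangular matrix $K$, with rational entries and positive diagonal, such that $|K^{-1}JK^{-\top}-\mathrm{Id}|\le1/T$. For a fixed unit vector $z$, put $u=K^{-\top}z$. Then $|u|^2\le C/T$. Since $u$ takes countably many values, it may be substituted in almost sure identities.

Lemma 3(b) bounds the conditional variance of $\mathcal I(u)$ by $C/T$. By polarization,
$$K^{-1}\mathcal IK^{-\top}=\mathrm{Id}+o_P(1). \tag{12}$$

**Step 3: $T(\chi(b+u)-\chi(b))=o_P(1)$.** Let
$$\mathfrak p=\{v:\ vE_+\subset E_+,\ \operatorname{Tr}(v|_{E_+})=0\}.$$
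For small $v\in\mathfrak p$ we have $\chi(b+v)=\chi(b)$. As $\chi$ is smooth near $b$, it suffices to prove that $\operatorname{dist}(u,\mathfrak p)=O_P(e^{-cT})$. We may assume $p=\dim E_+\ge1$.

The matrix $X_t^+=\Pi X_t\Pi^\top$ has range $E_+$. Since $X_t\ge\lambda_tq_t\ge c\lambda_te^{tb}e^{tb^\top}$, its nonzero eigenvalues $x_1,\dots,x_p$ are at least $c\lambda_te^{ct}$. In its eigenbasis, (5) gives
$$f_u(X_t^+)^2\ge\sum_{j\le p}x_j\Big(u_{jj}^2+\sum_{i>p}u_{ij}^2\Big)\ge c\lambda_te^{ct}\operatorname{dist}(u,\mathfrak p)^2 .$$
By (10), (12) and Lemma 1(a), the integral of the left side over $[T-1,T]$ is $O_P(1)$. Tightness of $1/\lambda_t$ gives $(\int_{T-1}^T\lambda_tdt)^{-1}=O_P(1)$. The claim follows.

**Step 4: forward and backward likelihoods agree.** Consider the drift $b+u1_{\{t\le T\}}$ on $[1,T']$. Set $Q_t^u=Q(b+u)$ for $t\le T$, and continue it by (7) for $t\ge T$. After time $T$, the difference $w_t=Q_t^u-Q$ solves $\dot w=-w\beta-\beta^\top w-w^2$. Hence, for large $T$,
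$$|w_t|\le C|u|e^{-c(t-T)^+}. \tag{13}$$
The corresponding backward drift is $-\beta+\check u_t$, where $\check u_t=-u1_{\{t\le T\}}-w_t$. Let $\check\ell=\check\Delta-\frac12\check{\mathcal I}$ be its log-likelihood ratio (1) against the drift $-\beta$.

Apply Lemma 5 with and without the perturbation, and compute the Radon–Nikodym derivative from both sides. This gives
$$\Delta(u)-\tfrac12\mathcal I(u)=\check\ell+\tfrac12w_1\cdot X_1-\tfrac12w_{T'}\cdot X_{T'}-\alpha(T-1)\big(\chi(b+u)-\chi(b)\big)-\frac\alpha2\int_T^{T'}\operatorname{Tr}w_t\,dt .$$
By (13) and Step 3, every term after $\check\ell$ is $o_P(1)$, except possibly $w_{T'}\cdot X_{T'}$. We now treat that term.

If $\dot y_t=by_t$, then (7) gives $\frac d{dt}(Q_t^uy_t)=-(b^\top+Q_t^u)Q_t^uy_t$ for $t\ge T$. So $Q^u_{T'}$ vanishes on $e^{(T'-T)b}\ker Q(b+u)$. For small $u$, the unstable subspace $\ker Q(b+u)$ is the graph of a linear map $\Theta:E_+\to E_-$ of norm at most 1. Put
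$$Y=\sqrt{X_{T'}},\qquad Y_-=(I-\Pi)Y,\qquad Y_1=e^{(T'-T)b}\,\Theta\, e^{-(T'-T)b}\Pi Y .$$
Then $Q^u_{T'}(\Pi Y+Y_1)=0$ and $Q\Pi Y=0$. By (10), $Y_-=O_P(1)$ and $Y_1=O_P(e^{CT-c(T'-T)})=o_P(1)$. Therefore
$$w_{T'}\cdot X_{T'}=\operatorname{Tr}\big((Y_--Y_1)^\top Q^u_{T'}(Y_--Y_1)\big)-\operatorname{Tr}(Y_-^\top QY_-)=o_P(1).$$

The same argument applies to $-u$. With subscripts $\pm$ for the two choices, we have shown
$$\pm\Delta(u)=\tfrac12+\check\ell_\pm+o_P(1). \tag{14}$$

**Step 5: the limit under $\tilde P$.** Let $\sigma_\pm^2=\tilde{\mathbb E}[\check{\mathcal I}_\pm|\mathcal G]$. By (13) and Lemma 3(b), the conditional variance of $\check{\mathcal I}_\pm$ is at most $C(1+\sigma_\pm^2)/T$.

Each $\check\ell_\pm$ is bounded above in probability, since $\tilde{\mathbb E}e^{\check\ell_\pm}=1$. By (14), their sum tends to $-1$, so both are tight. Given $\mathcal G$, $\check\ell_\pm$ has mean $-\sigma_\pm^2/2$ and variance at most $C(1+\sigma_\pm^2)$. Hence $\sigma_\pm$ is tight, and $\check{\mathcal I}_\pm-\sigma_\pm^2=o_P(1)$.

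Apply Lemma 6 in reversed time, with $\mathcal H=\mathcal G$. By (14), the conditional characteristic function of $\Delta(u)$ differs by $o_P(1)$ from those of both
$$N\big(\tfrac12(1-\sigma_+^2),\sigma_+^2\big)\qquad\text{and}\qquad N\big(\tfrac12(\sigma_-^2-1),\sigma_-^2\big).$$
These two laws must coincide for every subsequential limit in law of $(\sigma_+,\sigma_-)$. This forces $\sigma_\pm\to1$. So, given $\mathcal G$, $\Delta(u)$ is asymptotically $N(0,1)$ under $\tilde P$.

**Step 6: return to $P$.** Fix $t_0>1$. Since $u\to0$, removing the interval $[1,t_0]$ changes $\Delta(u)$ by $o_P(1)$. By Lemma 3(a), given $\mathcal G$, a bounded function of the remaining part has covariance at most $Ce^{-ct_0}$ with $g(X_1)$. Let $T\to\infty$ and then $t_0\to\infty$, and use (11). The conditional limit of Step 5 then holds under $P$ as well.

Thus $K^{-1}\Delta_T$ is asymptotically standard normal given $\mathcal G$. The matrix $K^{-1}L_T$ is the Cholesky factor of $K^{-1}\mathcal I_TK^{-\top}$, so it tends to $\mathrm{Id}$ by (12). Finally,
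$$L_T^\top(\hat b_T-b)=L_T^{-1}\Delta_T=K^{-1}\Delta_T+o_P(1).\qquad∎$$

**Remark.** Let $d\ge2$ and $b=\lambda I$ with $\lambda>0$. Take $u=AX_T^{-1}$, with $A\neq0$ antisymmetric. Then $f_u$ vanishes on the multiples of $X_T$. Lemma 1, used as in Step 2 of Section 3, gives $\mathcal I_T(u)=O_P(T)|u|^2$. So $\lambda_{\min}(\mathcal I_T)$ has order $T$, and by Step 6, $|\hat b_T-b|$ has exact order $T^{-1/2}$ in probability. The symmetric MLE converges at rate $e^{-\lambda T}$ at the same point.

## 5. Proof of Theorem 3

We separate the explosive and nonexplosive parts in time, as is classical for autoregressions (see [2]). We use the brackets
$$d\langle U_{ij},U_{kl}\rangle_t=1_{\{i=k\}}(X_t)_{jl}\,dt .$$

Since $b$ is diagonal, every principal block of $X$ is a Wishart process of degree $\alpha$. Its martingale problem is well posed. So every bounded functional of the block is a constant plus a stochastic integral against the same block of $M$ [7, Theorem III.4.29]. This integral involves only the corresponding rows of $B$. In particular, disjoint principal blocks are independent.

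Put $D=\operatorname{diag}(r_i)$ and $T_1=T-\sqrt T$. We have $\mathbb E(R_T)_{jj}\le Cr_j^2$, so $U_TD^{-1}=O_P(1)$. Moreover,
$$\mathbb E(R_{T_1})_{jj}=o(r_j^2)\ \text{ if }b_j>0,\qquad\mathbb E(R_T-R_{T_1})_{jj}=o(r_j^2)\ \text{ if }b_j\le0. \tag{15}$$

**Step 1: $D^{-1}R_TD^{-1}\Rightarrow\Gamma$.**

- The $++$ block of $e^{-tb}X_te^{-tb}$ is a convergent deterministic function plus an $L^2$-bounded martingale. It converges almost surely, and its limit $Z$ has law $\mathcal W((2b_+)^{-1},x_+)$. On this block, $(R_T)_{ij}/(r_ir_j)\to Z_{ij}/(b_i+b_j)$.
- The $00$ block of $(X_{Ts}/T)_{s\le1}$ is a Wishart process with drift $0$, whose starting point tends to $0$. It converges in law to $X^0$, independently of $Z$. Jointly, the $00$ block of $M_T/T$ converges to $X_1^0-\alpha I$.
- Let $b_i>0\ge b_j$. Split the integral at $T_1$, and use Cauchy–Schwarz and (15). This gives $(R_T)_{ij}=o_P(r_ir_j)$.
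- Let $b_i\le0$ and $b_j<0$. The equation of $X$ gives
$$(b_i+b_j)(R_T)_{ij}=(X_T-x-\alpha TI-M_T)_{ij}=-\alpha T1_{\{i=j\}}+o_P(r_ir_j).$$

**Step 2: $\Gamma>0$.** The kernel of the $++$ block of $\Gamma$ is invariant under $b_+$ and contained in $\ker Z$. If it were nonzero, the principal block of $Z$ on some eigenspace of $b_+$ would be singular. That block is Wishart of some size $k$. Outside the excluded case, $\alpha>k-1$, so it is almost surely nonsingular.

The $00$ block is positive definite if $\alpha>\dim\ker b-1$. Otherwise $b=0$ and $\alpha=d-1\ge1$. Then $X^0=YY^\top$ for a $d\times(d-1)$ Brownian matrix $Y$, and $\int_0^1YY^\top ds>0$ almost surely.

**Step 3: the score.** First consider the entries $(U_T)_{ij}/r_j$ with $b_i<0$ and $b_j\le0$. Apply Lemma 6 to their linear combinations, with $\mathcal H$ generated by the principal block of $X$ on the indices $+$ and $0$. The orthogonality condition holds because different rows of $B$ are involved. By Step 1, these entries converge to the corresponding entries of $G\Gamma^{1/2}$, jointly with the limits of Step 1.

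Next consider the columns with $b_j>0$. By (15), up to $o_P(1)$, these columns of $U_TD^{-1}$ equal their increments over $[T_1,T]$. All variables treated so far, including $Z$, are $\mathcal F_{T_1}$-measurable up to $o_P(1)$. Apply Lemma 6 on $[T_1,T]$ with $\mathcal H=\mathcal F_{T_1}$. It adds these columns of $G\Gamma^{1/2}$ to the joint limit.

**Step 4: the estimator.** For symmetric $v$, let $u_{ij}=v_{ij}/\max(r_i,r_j)$. Then $uD\to\underline v$, and
$$\ell_T(u)=(uD)\cdot(U_TD^{-1})-\tfrac12\operatorname{Tr}\big((uD)(D^{-1}R_TD^{-1})(uD)^\top\big).$$
The $00$ block of $U_T$ enters only through its symmetric part $M_T/2$. Step 3 covers all other entries with $b_j\ge b_i$. So the coefficients of this quadratic function of $v$ converge jointly in law to those in the theorem. The limit is strictly concave, because $\Gamma>0$ and $v\mapsto\underline v$ is injective. The maximizers converge by the continuous mapping theorem. ∎

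**The excluded case.** Let $d\ge2$, $\alpha=d-1$, $b=\lambda I$ with $\lambda>0$, and $x=0$. Then $X=YY^\top$ for a $d\times(d-1)$ Ornstein–Uhlenbeck process $Y_t=e^{\lambda t}Y_\infty+\eta_t$. Here $\eta$ is stationary and ergodic, with independent centered entries of variance $1/(2\lambda)$. Uniformly over unit vectors $w$, with $a=e^{\lambda T}Y_\infty^\top w$,
$$2\lambda\,w^\top R_Tw=(1+o(1))|a|^2+O_P(|a|)+\alpha T+o_P(T).$$
Some $w$ has $a=0$. So a least eigenvector $w$ of $R_T$ has $|a|^2=o_P(T)$, and hence $w^\top X_Tw=o_P(T)$. For this vector,
$$w^\top\tilde b_Tw=\frac{w^\top X_Tw-\alpha T}{2\,w^\top R_Tw}\to-\lambda .$$
Thus $\tilde b_T$ is inconsistent, by the mechanism of [11, 13]. In particular, Theorem 3.4 of [1], which is stated for $\alpha\ge d-1$, needs $\alpha>d-1$.

## 6. Proof of Theorem 4

Put $N_T=\int_0^TX_t^{-1}\cdot dU_t$, $H_T=\langle N\rangle_T=\int_0^T\operatorname{Tr}X_t^{-1}dt$ and $\varrho_T^2=T^2\operatorname{Tr}R_T^{-1}$. Strict convexity of the inverse gives $H_T>\varrho_T^2$.

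**Step 1: an exact formula.** As in [1], the joint MLE maximizes the log-likelihood ratio of $(b+u,\alpha+a)$ over all $u$ and all real $a$. This ratio is
$$\ell_T(u)+\tfrac a2N_T-\tfrac{a^2}8H_T-\tfrac{aT}2\operatorname{Tr}u .$$
For symmetric $S$ we have $\mathcal I_T(S,u)=\operatorname{Tr}(SuR_T)$. Hence $\mathcal I_T(R_T^{-1},u)=\operatorname{Tr}u$. Since $R_T^{-1}$ is symmetric, the first-order conditions in either model give the stated formula for $b_T^*$, together with
$$\hat\alpha_T-\alpha=2\,\frac{N_T-TR_T^{-1}\cdot U_T}{H_T-\varrho_T^2}. \tag{16}$$
The correction to the drift estimator has squared $\mathcal I_T$-norm $\frac14(\hat\alpha_T-\alpha)^2\varrho_T^2$.

**Step 2: $R_T$ is comparable to $\bar R_T=\mathbb ER_T$.** For $T\ge2$, we have $A_T:=\int_1^Tq_tdt\ge c\bar R_T$. Let $A_T'=\int_1^T1_{\{\lambda_t<\epsilon\}}q_tdt$. Then
$$R_T\ge\epsilon(A_T-A_T'),\qquad\mathbb E\operatorname{Tr}(A_T^{-1}A_T')\le d\sup_{t\ge1}P(\lambda_t<\epsilon).$$
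The last bound tends to 0 with $\epsilon$. Hence $\bar R_T^{1/2}R_T^{-1/2}=O_P(1)$. Also $\mathbb E|U_T\bar R_T^{-1/2}|^2=d^2$ and $\bar R_T\ge\frac{\alpha T}2q_{T/2}$. Therefore
$$U_TR_T^{-1/2}=O_P(1),\qquad TR_T^{-1}\cdot U_T=O_P(\varrho_T),\qquad\varrho_T^2=O_P(T\operatorname{Tr}q_{T/2}^{-1}). \tag{17}$$
So $\varrho_T^2$ is always $O_P(T)$. It is $O_P(1)$ if $\kappa=0$, by Lemma 4, and it is $o_P(1)$ in case (a).

**Step 3: cases (a)–(c).** We have $s_T=\log\det q_T-2T\operatorname{Tr}b$ and $\dot s_T=\operatorname{Tr}q_T^{-1}\to2\kappa$. By its definition, $s_T$ stays bounded exactly in case (a). Itô's formula for $\log\det X$ gives
$$\delta H_T+2N_T=s_T+\log(\det\hat X_T/\det x). \tag{18}$$
For $\lambda\ge0$, the variable $e^{\lambda N_T-\lambda^2H_T/2}$ is the density of the law with degree $\alpha+2\lambda$ (see [1, 6]). So it has mean 1.

*Case (a).* By (3) and (18), $\mathbb Ee^{2N_T}\le C$. For $0<\lambda\le1$, the inequalities of Cauchy–Schwarz and Jensen give $\mathbb Ee^{-\lambda^2H_\infty}\ge C^{-\lambda}$. Letting $\lambda\to0$ shows that $H_\infty<\infty$ almost surely. By (16) and (17), $\hat\alpha_T-\alpha\to2N_\infty/H_\infty$ in probability.

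The density above has a strictly positive limit. So the law of the whole path with degree $\alpha$ is absolutely continuous with respect to that with any larger degree. This excludes consistent estimators.

*Case (b).* We follow the Laplace transform argument of [1]. By (3) and (18), $2N_T/s_T\to1$ in probability, and $e^{2\mu N_T/s_T}\to e^\mu$ in $L^1$ for $\mu\ge0$. Taking $\lambda=2\mu/s_T$ gives $\mathbb Ee^{-2\mu^2H_T/s_T^2}\to e^{-\mu}$. That is, $4H_T/s_T^2\Rightarrow\xi^{-2}$. Since $\varrho_T=o_P(s_T)$, (16) proves (b).

*Case (c).* Suppose only that $\delta>0$ and $s_T\to\infty$. Then (18) forces $H_\infty=\infty$ almost surely. So $N_T/H_T\to0$, and
$$H_T/s_T\to1/\delta\quad\text{in probability}. \tag{19}$$
If $\kappa=0$, then (16), (17) and Lemma 6 prove (c).

In all three cases, $(\hat\alpha_T-\alpha)\varrho_T=o_P(1)$. By Step 1, the correction to the drift estimator does not affect Theorems 2 and 3.

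**Step 4: case (d).** We claim that
$$\varepsilon_T:=(Q/\alpha-TR_T^{-1})R_T^{1/2}=o_P(\sqrt T). \tag{20}$$
By Step 2, it suffices to prove this for $(QR_T-\alpha TI)\bar R_T^{-1/2}$. The mean of this matrix has squared norm
$$\operatorname{Tr}(Q\bar R_TQ)-2\alpha T\operatorname{Tr}Q+\alpha^2T^2\operatorname{Tr}\bar R_T^{-1}.$$
Since $Qq_tQ\le Q$ and $Qe^{tb}$ decays, the first term is at most $\alpha T\operatorname{Tr}Q+O(1)$. By convexity, the last term is at most $\alpha^2\int_0^T\operatorname{Tr}m_t^{-1}dt\le\alpha T\operatorname{Tr}Q+o(T)$. So the squared norm is $o(T)$.

For the fluctuation, fix a vector $z$ and write
$$Q(X_t-m_t)z=\int_0^tA\,dM_r\,y,\qquad A=Qe^{(t-r)b},\quad y=e^{(t-r)b^\top}z .$$
Lemma 4 gives $|A|^2+\operatorname{Tr}(Am_rA^\top)\le Ce^{-2c(t-r)}$. Since $x>0$, we also have $c|y|^2\le y^\top m_ry\le z^\top m_tz$. So the integrand against $dB_r$ has $L^2$ norm at most $Ce^{-c(t-r)}(z^\top m_tz)^{1/2}$. Fubini's theorem and the inequalities of Minkowski and Young give
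$$\mathbb E|Q(R_T-\bar R_T)z|^2\le C\int_0^T\Big(\int_r^Te^{-c(t-r)}(z^\top m_tz)^{1/2}dt\Big)^2dr\le Cz^\top\bar R_Tz .$$
Thus $Q(R_T-\bar R_T)\bar R_T^{-1/2}=O_P(1)$, which proves (20).

It follows from (17) and (20) that $TR_T^{-1}\to Q/\alpha$. Both $\varrho_T^2/T$ and $|QR_T^{1/2}|^2/(\alpha^2T)$ tend to $2\kappa/\alpha$. The numerator in (16) is $e_T+o_P(\sqrt T)$, where
$$e_T=\int_0^T(X_t^{-1}-Q/\alpha)\cdot dU_t .$$
By (19), both $\langle e\rangle_T/T$ and $(H_T-\varrho_T^2)/T$ tend to
$$\frac{2\kappa}\delta-\frac{2\kappa}\alpha=\frac{2\kappa(d+1)}{\alpha\delta}.$$
Lemma 6 proves (d).

**Step 5: independence in case (d).**

*For Theorem 3.* A row $i$ with $b_i\ge0$ contributes $\int_0^T(X_t^{-1})_{ii}dt$ to $\langle e\rangle_T$. This is $o_P(T)$, because (3) and $\delta>0$ give $\mathbb E(X_t^{-1})_{ii}\le C(q_t^{-1})_{ii}\to0$. Include the other rows of $e_T/\sqrt T$ in the first application of Lemma 6 in Section 5. For $b_i<0$, (20) shows that their bracket with $U_{ij}/r_j$ is
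$$\frac{(TI-QR_T/\alpha)_{ij}}{\sqrt T\,r_j}=o_P(1).$$
This gives the joint limit and the independence.

*For Theorem 2.* Let $\check N$ be the analogue of $N$ for the reversed path on $[1,T]$. Subtracting the forward and backward Itô formulas for $\log\det X$ gives
$$N_T-N_1-\check N=\log(\det X_T/\det X_1)-2(T-1)\chi(b).$$
The right side is $O_P(1)$, by (3) and Lemma 4. In the notation of Section 4, the bracket of $\check N$ with $\check\Delta_+$ is
$$\int_1^T\operatorname{Tr}\check u_t\,dt=(T-1)\big(\operatorname{Tr}u-2\chi(b+u)+2\chi(b)\big)=T\operatorname{Tr}u+o_P(1).$$

Repeat Steps 5 and 6 of Section 4 with $\check N/\sqrt T$ included. Given $\mathcal G$, the pair $(K^{-1}\Delta_T,N_T/\sqrt T)$ is asymptotically centered Gaussian. Its variances are $\mathrm{Id}$ and $2\kappa/\delta$. Its cross-covariance is the bounded vector $\theta=\sqrt TK^{-1}\iota$, where $\iota\in\mathbb R^{d^2}$ represents the identity matrix.

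Since $\mathcal I_T^{-1}\iota=R_T^{-1}$, (12) gives $|\theta|^2\to2\kappa/\alpha$ and
$$\frac{N_T-TR_T^{-1}\cdot U_T}{\sqrt T}=\frac{N_T}{\sqrt T}-\theta\cdot K^{-1}\Delta_T+o_P(1).$$
The right side is the residual of the Gaussian regression of $N_T/\sqrt T$ on $K^{-1}\Delta_T$, and its limiting variance is deterministic. It is therefore asymptotically independent of $K^{-1}\Delta_T$. ∎
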